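\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\up{\mathsf U}
\newcommand\dn{\mathsf D}
\newcommand\eps{\varepsilon}

\title[Cyclic permutations avoiding a non-monotone pattern]{Asymptotic enumeration of cyclic permutations avoiding a non-monotone pattern of length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each of the patterns $132$, $213$, $231$ and $312$, we prove that the number of cyclic permutations of length $n$ avoiding it is $4^n\exp(-(\kappa+o(1))n^{1/7})$, and we identify the constant $\kappa>0$. For these four patterns, this answers a question of Stanley asymptotically. The proof rests on a bound for the rate at which a random stack closes cycles, valid however its entries are connected to each other. We also find the limit shape of a random $231$-avoiding cycle, whose longest decreasing subsequence has length of order $n^{4/7}$, and the asymptotics of $231$-avoiding derangements.
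\end{abstract}

\maketitle

\section{Introduction}

\subsection{Permutations, cycles, and patterns}

A permutation $\sigma$ of $[n]=\{1,\dots,n\}$ is {\em cyclic} if it has only one cycle. It {\em avoids} a permutation $q$ if no subsequence of $\sigma(1)\sigma(2)\dots\sigma(n)$ has the same relative order as $q$. Let $c_n(q)$ be the number of cyclic permutations of $[n]$ that avoid $q$. Inversion and conjugation by $i\mapsto n+1-i$ preserve the cycle type, so
$$c_n(231)=c_n(312)\qquad\text{and}\qquad c_n(132)=c_n(213).$$

How does a condition on the order of the entries affect the chance of being cyclic? Elizalde~\cite{E11} showed that prescribing the descents among all entries but the last has no effect: the chance remains exactly $1/n$. If avoiding a pattern $q$ of length three were similarly neutral, then $c_n(q)$ would be about $1/n$ times the Catalan number, which is of order $4^nn^{-5/2}$.

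Our main result, stated in Section~\ref{sec:main}, is that for every non-monotone $q$ of length three the true behavior is
$$c_n(q)=4^n\exp\bigl(-(\kappa_q+o(1))\,n^{1/7}\bigr).$$
Here is the origin of the exponent for $q=231$. The permutation is encoded by a Dyck path, and while the path is at height $H$, cycles close at a rate of order $H^{-3/2}$. The logarithmic cost of preventing this is $nH^{-3/2}$, and that of raising the path to height $H$ is $H^2/n$. The two balance at $H=n^{4/7}$. The difficulty is to control cycles of all lengths at once, because a long cycle depends on the entire history of the path. We do this in Section~\ref{sec:stack}. The exact rate is computed in Section~\ref{sec:rate}, the theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:cons} contains two consequences.

\subsection{Related work}

The following question is due to Stanley; see~\cite{BC} and~\cite[Question 5.1]{E17}.

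\begin{prob}\label{prob}
Given a pattern $q$ of length three, determine $c_n(q)$.
\end{prob}

For conditions that depend only on the descent set, the necklace method of Gessel and Reutenauer~\cite{GR} applies. Elizalde and Troyka~\cite{ET} used it to count cycles avoiding a monotone consecutive pattern. Cycles avoiding two patterns of length three were counted by Archer and Elizalde~\cite{AE} and by B\'ona and Cory~\cite{BC}, except for one pair, for which there are bounds~\cite{Hu,La}. For a single non-monotone pattern, the best lower bounds we know in the literature are those of Archer, Graves and Laudone~\cite{AGL}: the growth rate is at least $3.04$ for $312$ and at least $2.60$ for $132$. We do not obtain an exact formula, and we do not treat the monotone patterns.

The study of fixed points of pattern-avoiding permutations goes back to Robertson, Saracino and Zeilberger~\cite{RSZ} and Elizalde~\cite{E04}. Miner and Pak~\cite{MP} showed that the mean number of fixed points of a $231$-avoiding permutation has order $n^{1/4}$. Hoffman, Rizzolo and Slivken~\cite{HRS} found the limit law, and the fact that fixed points occur with density proportional to $H^{-3/2}$ at height $H$ is theirs. The way we count clusters of rare events in Section~\ref{sec:rate} is in the spirit of Aldous~\cite{Al}, and the upper bound in Section~\ref{sec:proof} uses Cram\'er's exponential tilting.

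\section{The main result}\label{sec:main}

Let
$$I=\int_0^1\frac{dx}{\sqrt{x^{-3/2}-1}}=\frac{2\sqrt\pi\,\Gamma(7/6)}{3\,\Gamma(5/3)}=1.214\dots$$

\begin{theorem}\label{thm:main}
For $q\in\{132,213,231,312\}$ we have
$$c_n(q)=4^n\exp\bigl(-(\kappa_q+o(1))\,n^{1/7}\bigr)$$
as $n\to\infty$, where
$$\kappa_{231}=\kappa_{312}=7\bigl(I^6\alpha_1^4\bigr)^{1/7},\qquad
\kappa_{132}=\kappa_{213}=7\Bigl(\tfrac12\bigl(\tfrac{2+\sqrt2}{4}\bigr)^6I^6\alpha_2^4\Bigr)^{1/7},$$
and $\alpha_1,\alpha_2\in(0,\infty)$ are the constants defined in~\eqref{eq:alpha}.
\end{theorem}

In the rest of this section we restate the problem in terms of paths and define $\alpha_1$ and $\alpha_2$.

\subsection{The graph $G(P,P')$}

A {\em path} is a word in up steps $\up$ and down steps $\dn$. The two kinds of steps are numbered separately, from left to right. We let a path $P$ operate a stack: the $i$-th up step pushes $i$, and each down step removes the top element. Write $\tau_P(i)=u$ if $i$ is removed by the $u$-th down step. It is classical~\cite[Section 2.2.1]{Kn} that $P\mapsto\tau_P$ is a bijection from Dyck paths with $2n$ steps to $231$-avoiding permutations of $[n]$.

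Given two paths $P$ and $P'$, put $\tau=\tau_P$ and $\tau'=\tau_{P'}$. Let $G(P,P')$ be the bipartite multigraph that joins each up index $i$ to the down indices $\tau(i)$ and $\tau'(i)$. For Dyck paths of equal length, it is a disjoint union of cycles.

\begin{lemma}\label{lem:paths}
\begin{enumerate}
\item $c_n(231)$ is the number of Dyck paths $P$ with $2n$ steps such that $G(P,(\up\dn)^n)$ is connected.
\item $c_n(213)$ is the number of triples $(m,P,P')$ such that $0\le m\le n$, both $P$ and $P'$ are Dyck paths with $m+n$ steps and prefix $\up^m$, and $G(P,P')$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the permutation of $(\up\dn)^n$ is the identity.

The $213$-avoiding permutations are the maps $i\mapsto n+1-\tau_W(i)$, where $W$ is a Dyck path with $2n$ steps. Their cycles correspond to the components of the graph that joins the $i$-th up step of $W$ to the down steps $\tau_W(i)$ and $n+1-i$. Cut $W$ after $n$ steps, and let $m$ be the height there. Let $P$ be $\up^m$ followed by the right half. Let $P'$ be $\up^m$ followed by the left half traversed backwards, which exchanges up and down steps. The edges of the second kind join steps of $P$ and $P'$ with the same type and number. Contracting them, and subdividing the $m$ edges of the first kind that cross the cut, gives $G(P,P')$.
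\end{proof}

\begin{example}
The path $\up\up\up\dn\up\dn\dn\dn$ gives the cycle $4312=(1,4,2,3)$. The path $\up\up\dn\up\up\dn\dn\dn$ gives $4132=(1,4,2)(3)$, where the third down step closes a cycle too early.
\end{example}

Call a random path {\em fair} if its steps are independent and uniform. We work with two models, corresponding to the two parts of Lemma~\ref{lem:paths}.
\begin{itemize}
\item In {\em Model 1}, $P$ is fair and $P'=\up\dn\up\dn\cdots$.
\item In {\em Model 2}, $P$ and $P'$ are fair and independent.
\end{itemize}
So that the stack of a random path never empties, we place elements $0,-1,-2,\dots$ beneath it.

{\em Time} $i$ is the moment just after the $i$-th up step of both paths. A {\em state} consists of the two paths up to some time, and the models can be run from any state. Let $D_i,D_i'$ be the numbers of down steps at time $i$, and let $h_i=i-D_i$ and $h_i'=i-D_i'$ be the heights. The height of a fair path has independent increments with mean $0$, variance $2$ and exponential tails. The {\em gap} is
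$$H_i=h_i-h'_i=D'_i-D_i.$$
A cycle of $G(P,P')$ {\em closes at} its largest down index $u$, and it is {\em complete} at time $i$ if $u\le\min(D_i,D_i')$. The process {\em survives} a time interval if no cycle becomes complete during it and, in Model 1, the gap stays nonnegative.

\subsection{The constants $\alpha_1$ and $\alpha_2$}

Let $T_p$ be the number of down steps that a fair path takes to remove the element initially at depth $p$, where the top has depth $1$, and let $T_0=0$. The increments of $(T_p)$ are independent, with generating function $1-\sqrt{1-z}$, and
$$f_p(u):=\PP(T_p=u)=\frac{p}{2u-p}\binom{2u-p}{u}2^{p-2u}\qquad(1\le p\le u).$$
The following facts are standard. Throughout, $c$ and $C$ denote positive constants.
\begin{gather}
f_p(u)\le C\min(u^{-1},\,p^{-2},\,pu^{-3/2}),\qquad \PP(T_p\le u)\le 2e^{-cp^2/u},\label{eq:f}\\
\sum_{p\ge1} f_p(u)=\PP(T_1>u)=\binom{2u}{u}4^{-u}\le\min(\tfrac12,u^{-1/2}).\label{eq:renewal}
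\end{gather}
Also, $\PP(T_1>u)\sim(\pi u)^{-1/2}$ and $f_1(u)\sim u^{-3/2}/(2\sqrt\pi)$. If $H\to\infty$, $p/\sqrt H\to\xi>0$ and $u/H\to v>0$, then
\begin{equation}\label{eq:llt}
Hf_p(u)\to\varphi_\xi(v):=\frac{\xi}{2\sqrt\pi\,v^{3/2}}\,e^{-\xi^2/4v}.
\end{equation}

A doubly infinite fair path almost surely defines a bijection of $\mathbb Z$, from up indices to down indices. Let $\tau_1,\tau_2,\dots$ be such bijections, for paths conditioned to have a down step, numbered $0$, at the origin. In Model 2 define $\tau'_1,\tau'_2,\dots$ likewise, with an up step at the origin. In Model 1 let every $\tau'_j$ be the identity. Let $(T'_p)$ be a copy of $(T_p)$, and take all these objects to be independent. For $k\ge1$ put
$$z^{(k)}_j=\tau'_k\,\tau_{k-1}^{-1}\,\tau'_{k-1}\cdots\tau_1^{-1}\,\tau_1'(-T'_j).$$
Only the differences between these numbers will matter. Let $N_{k,R}$ be the number of integers $w$ such that
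$$\{w+T_j: j\in A\}=\{z^{(k)}_j:j\in A\}$$
for some nonempty $A\subseteq\{0,\dots,R-1\}$. Each $A$ allows at most one $w$, so $N_{k,R}\le2^R$. Define
\begin{equation}\label{eq:alpha}
\alpha=\lim_{R\to\infty}\alpha^{(R)},\qquad \alpha^{(R)}=\frac1{2\sqrt\pi\,R}\sum_{k\ge1}\frac{\EE N_{k,R}}{k^{3/2}},
\end{equation}
and write $\alpha_1,\alpha_2$ for the values of $\alpha$ in the two models. We prove in Proposition~\ref{prop:rate} that the limit exists and is finite. We do not know a closed form for it.

The term $k=1$ shows that $\alpha>0$. In Model 2, consider those $j$ for which up step $-T_j'$ of the path of $\tau'_1$ is followed by a down step. Along them $z^{(1)}_j$ decreases, so the sets $A=\{j\}$ give distinct values of $w$. Hence $\alpha_2\ge1/(4\sqrt\pi)$. In Model 1, all singletons give distinct values $w=-T_j-T'_j$. The set $\{j,j+1\}$ gives a further value, strictly between two consecutive ones, whenever $T_{j+1}-T_j=T'_{j+1}-T'_j$. Since $1+\sum_uf_1(u)^2=4/\pi$, we get
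\begin{equation}\label{eq:alow}
\alpha_1\ge 2\pi^{-3/2}.
\end{equation}

\section{Properties of a labelled stack}\label{sec:stack}

A {\em labelled stack} is an infinite stack in which some elements carry distinct positive integers as labels. We operate it by a fair path, whose up steps push unlabelled elements. The $u$-th down step is said to occur at {\em date} $u$.

Draw an edge from each initial element to its label, if it has one, and from each removed element to the date of its removal. A cycle in this graph is a {\em circuit}, and it {\em closes} at its largest date. Thus, if $L(p)$ is the initial label at depth $p$, circuits correspond to minimal nonempty finite sets $A$ of labelled depths with
\begin{equation}\label{eq:circuit}
\{T_p:p\in A\}=\{L(p):p\in A\}.
\end{equation}

At any moment, a component that may yet become part of a circuit is a path joining an element of the stack to a future date. We call it a {\em chain}, and we call its two ends its {\em holder} and its {\em label}. Let each holder carry the label of its chain. The labels then evolve as follows. If the element removed at date $u$ has label $u$, a circuit closes. Otherwise the element with label $u$, if there is one, loses this label and inherits that of the removed element, if it had one. After any stopping time we again have a labelled stack, with the dates shifted.

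All bounds in this section are uniform over labellings. A quantity is {\em negligible} if it decays faster than every power of the large parameter at hand.

\begin{lemma}\label{lem:one}
The probability that a given element belongs to a circuit closing at a date in $[r,2r]$ is $O(r^{-3/5})$.
\end{lemma}

\begin{proof}
Let $\lambda=\log r$ and $j=r^{1/4}$, and let $\lesssim$ denote inequality up to a factor $O(\lambda^{C})$. Follow the chain containing the given element. Stop when it closes, when it ceases to be a chain, or after date $2r$. A {\em label event} occurs when the date reaches its label, and a {\em holder event} occurs when its holder is removed. Closing is an event of both kinds. At any stopping time, the following hold conditionally on the past.
\begin{itemize}
\item[(a)] If the label lies $u$ dates ahead, the chain can persist or close at that date only if the element then removed is already in the stack. By~\eqref{eq:renewal}, this has probability at most $\min(1/2,u^{-1/2})$.
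\item[(b)] If the holder is at depth $p$, it is removed $u$ dates later with probability $f_p(u)\le C\min(u^{-1},p^{-2})$.
\end{itemize}

We first show that, outside a negligible event, there are at most $\lambda^3$ events of each kind. For label events this follows from (a). Suppose now that the holder is at depth $p$. When it is removed, the chain can close, or obtain a new holder at depth at most $d$, only if the date is one of the present labels of the top $p+d$ elements. Indeed, deeper labels cannot move in the meantime. For $d=2p$ this has probability at most $C/p$, by (b). Fix a large $p_0$. For $p<p_0$ and $d=p_0$ it has probability at most $1-c$, because $f_p$ has infinite support. Since $\prod_{i\ge0}(1-C2^{-i}/p_0)>0$, the depth keeps doubling with probability bounded away from zero. A holder at depth greater than $2r$ is not removed in time. So from any position, with probability at least $c$, we stop within $C\lambda$ holder events. This proves the claim.

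One consequence is the following.
\begin{itemize}
\item[(c)] From any stopping time, the probability that the chain closes at least $j$ dates later, and by date $2r$, is $\lesssim j^{-1/2}$.
\end{itemize}
Indeed, label events cut the waiting period into at most $\lambda^3$ pieces, one piece has length at least $j/\lambda^3$, and (a) applies to it.

Now suppose that the chain closes at date $u\in[r,2r]$. Label events cut $[0,u]$ into at most $\lambda^3$ pieces, one of which has length at least $r/\lambda^3$. By (a), the probability that another one has length at least $j$ is $\lesssim(rj)^{-1/2}$. If no other one does, then the label $u^*$ of the chain after date $t^*=\lceil\lambda^3j\rceil$ is within $\lambda^3j$ of $u$. Holder events cut $[t^*,u]$ into at most $\lambda^3$ pieces, one of which has length at least $r/(2\lambda^3)$. We take a union bound over the index of this piece, and distinguish two cases.
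\begin{itemize}
\item The piece ends less than $j$ before $u$. Then it ends within $2\lambda^3j$ of $u^*$, which is known when the piece begins. By (b), this has probability $\lesssim j/r$.
\item The piece ends at least $j$ before $u$. By~\eqref{eq:f}, outside a negligible event the circuit uses only the top $\lambda\sqrt r$ initial elements, so the piece ends at one of their initial labels. By (b) this has probability $\lesssim r^{-1/2}$, and (c) gives a further factor $\lesssim j^{-1/2}$.
\end{itemize}
The total is $\lesssim r^{-5/8}$.
\end{proof}

\begin{prop}\label{prop:stack}
The expected number of circuits closing in $(2Q,3Q]$ is $O(Q^{-1/2})$. Regard them as circuits of the labelled stack obtained after date $Q$, and define the {\em span} of each to be the difference between its largest and smallest dates. Then, for $r\ge1$, the expected number of them with span at least $r$ is $O(r^{-1/20}Q^{-1/2})$.
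\end{prop}

\begin{proof}
Condition on the stack after date $Q$, and measure depths and dates from there. By~\eqref{eq:f},
\begin{equation}\label{eq:sum}
\sum_{p\ge1}\ \max_{u\ge Q/2}f_p(u)=O(Q^{-1/2}).
\end{equation}
A circuit of span $0$ is a single depth $p$ with $T_p=L(p)$, so~\eqref{eq:sum} bounds the expected number of these.

Consider next a circuit with span in $[r,2r)$, where $r\le Q/4$. Let $p$ be its smallest depth. The date $T_p$ is at least $Q/2$, and it equals $L(p+d)$ for some $d\ge1$. After that date, the chain has its holder at depth $d$. By Lemma~\ref{lem:one} and~\eqref{eq:f}, it closes with the required span with conditional probability at most $C\min(r^{-3/5},e^{-cd^2/r})$. The sum of this over $d$ is $O(r^{-1/20})$. Summing over $p$ by~\eqref{eq:sum} gives $O(r^{-1/20}Q^{-1/2})$, and we sum this over dyadic ranges of spans.

For spans at least $Q/4$ we return to the original stack and dates. Outside a negligible event, the first date $u>Q$ of the circuit is the initial label of one of the top $\sqrt Q\log Q$ elements. For each such $u$, an initial element is removed at date $u$ with probability at most $Q^{-1/2}$, by~\eqref{eq:renewal}. The resulting chain closes between $Q/4$ and $2Q$ dates later with conditional probability $O(Q^{-3/5})$. These circuits therefore contribute $O(Q^{-3/5}\log Q)$, which is small enough because spans are less than $2Q$.
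\end{proof}

Summing over intervals of geometrically increasing length, we obtain the following.

\begin{corollary}\label{cor:late}
For $r\ge1$, the expected number of circuits closing at dates at least $r$ is $O(r^{-1/2})$.
\end{corollary}

\section{Properties of $G(P,P')$}\label{sec:rate}

Throughout this section we run either model from an arbitrary sequence of states with gap $H\to\infty$. The estimates are therefore uniform over states. We renumber the steps so that the next up step and the next down step of $P$ have number $1$, and we shift the numbering of $P'$ by the same amounts. Outside a negligible event,
\begin{equation}\label{eq:typ}
D_i=i+o(H)\quad\text{and}\quad D'_i=i+H+o(H)\qquad\text{for }0\le i\le H^{5/3}.
\end{equation}

Condition on all of $P'$, and on $P$ up to its $t$-th down step, where $t=O(H^{3/2})$ may be a stopping time. Label each element $x$ in the stack of $P$ by the first term exceeding $t$ in the sequence
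\begin{equation}\label{eq:label}
\tau'(x),\quad \tau'\tau^{-1}\tau'(x),\quad \tau'\tau^{-1}\tau'\tau^{-1}\tau'(x),\quad\dots
\end{equation}
In Model 1, the auxiliary elements at the bottom are left unlabelled. By~\eqref{eq:typ}, every element $x$ pushed later has $\tau'(x)>t+4H/5$. Hence the cycles of $G(P,P')$ closing in $(t,t+4H/5]$ are exactly the circuits of this labelled stack closing there, and Section~\ref{sec:stack} applies to them.

Our first task is to describe the labels near a typical element. From now on, $Q$ is an integer with $Q\sim H/4$.

\begin{lemma}\label{lem:local}
Let $H^{9/8}\le t\le H^{4/3}$. Fix $R\ge1$ and a non-integer $a>0$, and let $k=\lceil a\rceil$ and $x=t-(a+o(1))H$. The event $E_x$ that $x$ is in the stack after date $t$ has probability $(1+o(1))(\pi aH)^{-1/2}$. Given $E_x$, let $p$ be the depth of $x$, and let $\zeta_j$ be the label at depth $p+j$. Then $(\zeta_0-t)/H\to k-a$ in probability, and
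$$\bigl(p/\sqrt H,\ (\zeta_j-\zeta_0)_{0\le j<R}\bigr)\ \longrightarrow\ \bigl(\xi,\ (z_j^{(k)}-z_0^{(k)})_{0\le j<R}\bigr)$$
in law, where $\xi>0$ is independent of $z^{(k)}$ and satisfies
\begin{equation}\label{eq:ck}
(\pi a)^{-1/2}\,\EE\varphi_\xi(k-a)=\frac{k^{-3/2}}{2\sqrt\pi}.
\end{equation}
\end{lemma}

\begin{proof}
The first statement follows from~\eqref{eq:typ} and the tail of $T_1$.

Let $\eps=\min(a,1)/2$. We first condition on the weaker event that $x$ is still in the stack at time $x+\lfloor\eps H\rfloor$. The height gained by then, divided by $\sqrt H$, has a limit law on $(0,\infty)$; see~\cite{Ig}. This conditioning does not affect $P'$, the later steps of $P$, or the steps of $P$ before $x$. Reading $P$ backwards from $x$, we see that the $R-1$ elements beneath $x$ are distributed as $x-T'_1,\dots,x-T'_{R-1}$, up to $o(1)$ in total variation.

Now compute the first $k$ terms of~\eqref{eq:label} for these elements and for $x$, applying one map at a time. The differences between the $R$ current values remain tight. So, with probability $1-o(1)$, the new differences are determined by the old ones and by a piece of $P$ or $P'$ with $O(\sqrt H)$ steps, centered at the current value for $x$. By~\eqref{eq:typ}, an application of $\tau'$ then adds $H+o(H)$ to the values, and an application of $\tau^{-1}$ adds $o(H)$. Successive pieces of the same path are thus $(1+o(1))H$ indices apart, and the first piece of $P$ lies beyond the conditioned part. The location of a piece depends on its own path only through steps that come well before the piece. By the strong Markov property, the pieces are, up to $o(1)$ in total variation, independent pieces of doubly infinite fair paths. The law of such a path is invariant under moving the origin from one up step to the next, and likewise for down steps. Hence the $k$-th terms have asymptotically the differences of $z^{(k)}$. They equal $x+kH+o(H)$, so they are the labels.

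Deleting the pieces from the unconditioned part of $P$ leaves a fair path independent of them, and changes the heights by $o(\sqrt H)$ in probability. So the Brownian scaling limit of $P$ is independent of the differences. The indicator of $E_x$ and the ratio $p/\sqrt H$ converge to almost surely continuous functionals of this limit, and the conditional probability of $E_x$ is bounded away from zero. We may therefore condition on $E_x$, which gives the joint convergence.

Finally, let $u=\lfloor(k-a)H\rfloor$. Both $\EE[f_p(u);E_x]$ and $\EE f_1(t+u-D_x)$ equal $\PP(\tau(x)=t+u)$, up to a negligible error. Multiplying by $H^{3/2}$ and using~\eqref{eq:llt} and bounded convergence, we get~\eqref{eq:ck}.
\end{proof}

Cycles tend to close in clusters, so the probability that one closes in a given interval is smaller than their expected number. The constant $\alpha$ is the intensity of the clusters.

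\begin{prop}\label{prop:rate}
The limit~\eqref{eq:alpha} exists and is finite. For $H^{9/8}\le t\le H^{4/3}$, the probability that some cycle closes in $(t+Q,t+2Q]$ is $(\alpha+o(1))\,QH^{-3/2}$.
\end{prop}

\begin{proof}
Let $Y$ be the number of these cycles, viewed as circuits of the stack after date $t$. Fix $R$. Let $X_p$ be the indicator that one of them has all its depths in $[p,p+R)$, and let $X=\frac1R\sum_{p\ge1}X_p$, so that $X\le Y$. We compare $\EE X$ with $\PP(Y>0)$, and then we compute it.

Proposition~\ref{prop:stack}, applied from date $t-Q$, gives $\EE Y=O(H^{-1/2})$. Applying Corollary~\ref{cor:late} after each closing gives $\EE Y^2=O(H^{-1/2})$. Let $r=\sqrt R$, and let $F$ be the event that one of the $Y$ circuits has span at least $r$, or two of them close at least $r$ dates apart, or one of them uses only depths less than $R+r$. The three possibilities have probabilities $O(r^{-1/20}H^{-1/2})$, $O(r^{-1/2}H^{-1/2})$ and $O_R(H^{-3/2})$, by Proposition~\ref{prop:stack}, Corollary~\ref{cor:late} and~\eqref{eq:f}, respectively. If $Y>0$ and $F$ fails, then all the circuits lie within $2r+1$ consecutive depths, none less than $R$, and so $|X-1|\le 2r/R$. Since $\EE[Y;F]\le(\EE Y^2\,\PP(F))^{1/2}$, it follows that
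\begin{equation}\label{eq:cluster}
\limsup_{H\to\infty}\sqrt H\,\bigl|\EE X-\PP(Y>0)\bigr|\le CR^{-1/80}.
\end{equation}

Let $\beta_p$ be the probability that $X_p=1$, given the stack after date $t$. For each set of depths, \eqref{eq:circuit} prescribes the date at which the deepest one is removed. Hence, by~\eqref{eq:f},
\begin{equation}\label{eq:beta}
\beta_p\le C2^R\min(H^{-1},p^{-2}).
\end{equation}
We sum $\beta_p$ over the elements $x=t-aH$ of the stack.

The expected number of elements with $a<\eps$ is $O(\sqrt{\eps H})$. The depth of an element with $a>K$ is at least the height of $P$ at date $t$ above its minimum since time $t-KH$. This height, divided by $\sqrt{KH}$, converges in law to a positive random variable. By~\eqref{eq:beta}, the contributions of these two ranges to $\sqrt H\,\EE X$ therefore vanish in the limit as $\eps\to0$ and $K\to\infty$.

For the remaining elements we use Lemma~\ref{lem:local}. If $k-a\notin[1/4,1/2]$, then with probability tending to $1$ none of the $R$ labels lies in $(t+Q,t+2Q]$, and $\beta_p=0$. If $k-a\in(1/4,1/2)$, then with probability tending to $1$ they all lie there. In that case $X_p=1$ exactly when $w=t+T_p$ satisfies
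$$\{w+T_{p+j}-T_p:j\in A\}=\{\zeta_j:j\in A\}$$
for some nonempty $A\subseteq\{0,\dots,R-1\}$. The increments $T_{p+j}-T_p$ are independent of $T_p$. So~\eqref{eq:llt}, \eqref{eq:ck} and bounded convergence give
$$H^{3/2}\,\EE[\beta_p;E_x]\ \to\ (\pi a)^{-1/2}\,\EE\varphi_\xi(k-a)\ \EE N_{k,R}=\frac{\EE N_{k,R}}{2\sqrt\pi\,k^{3/2}}.$$
The left side is bounded for $a\in[\eps,K]$, by~\eqref{eq:beta}. For each $k$, there are $(1+o(1))Q$ values of $x$ with $k-a\in(1/4,1/2)$. Thus
$$\EE X=(\alpha^{(R)}+o(1))\,QH^{-3/2}.$$
Since $\PP(Y>0)$ does not depend on $R$, inequality~\eqref{eq:cluster} shows that $(\alpha^{(R)})$ is a Cauchy sequence, and both statements follow.
\end{proof}

We can now compute the probability of surviving for a time of order $H^{3/2}$, jointly with the changes of height.

\begin{prop}\label{prop:segment}
Fix $B>0$ and $\theta,\theta'\in\mathbb R$, with $\theta'=0$ in Model 1, and let $\ell\sim BH^{3/2}$. Let $S$ be the event of surviving the next $\ell$ units of time, and let $\Delta h,\Delta h'$ be the changes of height in that period. Then
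$$\EE\bigl[e^{(\theta\Delta h+\theta'\Delta h')/\sqrt\ell};\,S\bigr]=\gamma\,e^{\theta^2+\theta'^2-\alpha B}+o(1),$$
where $\gamma\in[c_0,1]$ depends only on the initial state, and $c_0>0$ is an absolute constant.
\end{prop}

\begin{proof}
Suppose first that $\theta=\theta'=0$. Let $Q=\lfloor H/4\rfloor$ and $K=\lfloor H^{1/4}\rfloor$. Let $C_j$ be the event that a cycle closes in $((j-1)Q,jQ]$, and let $S_j$ be the event that none of $C_1,\dots,C_j$ occurs. For $3\le j=O(\sqrt H)$, the expected number of cycles closing in the $j$-th interval is $O(H^{-1/2})$.

Let $j\ge2K$. Proposition~\ref{prop:rate}, applied at the first time $i$ with $D_i\ge(j-K)Q$, gives
\begin{equation}\label{eq:first}
\PP(S_{j-K}\cap C_j)=\bigl(\alpha\,\PP(S_{j-K})+o(1)\bigr)QH^{-3/2}.
\end{equation}
We claim that
\begin{equation}\label{eq:second}
\PP\bigl((C_{j-K+1}\cup\dots\cup C_{j-1})\cap C_j\bigr)=o(H^{-1/2}).
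\end{equation}
To see this, let the earlier closing occur at $(j-1)Q-d$. By Lemma~\ref{lem:one}, each single value of $d$ has probability $O(H^{-3/5})$, which disposes of $d\le H^{1/20}$. The range $H^{1/20}<d\le2Q$ contributes $O(H^{-1/2}H^{-1/40})$, by Corollary~\ref{cor:late}. The range $d>2Q$ contributes $O(KH^{-1/2}H^{-1/2})$, by Proposition~\ref{prop:stack}.

Since $\PP(S_{j-K})-\PP(S_{j-1})=O(KH^{-1/2})=o(1)$, equations~\eqref{eq:first} and~\eqref{eq:second} yield
$$\PP(S_{j-1})-\PP(S_j)=\bigl(\alpha\,\PP(S_{j-1})+o(1)\bigr)QH^{-3/2}.$$
Iterating this and using~\eqref{eq:typ}, we get $\PP(S)=\gamma e^{-\alpha B}+o(1)$ with $\gamma=\PP(S_{2K})$.

To bound $\gamma$ from below, require that $P$ begin with $r$ up steps, for a large constant $r$. No cycle then closes at the first $r$ dates. The expected number closing in $(r,2KQ]$ is $O(r^{-1/2}+KH^{-1/2})$, which is less than $1/2$. So $\gamma\ge2^{-r-1}$.

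For general $\theta,\theta'$, the expectation equals $e^{\theta^2+\theta'^2}+o(1)$ times the probability of $S$ under the exponentially tilted law. Under that law the increments of the heights are still independent. Over any period of length $O(KQ)=O(H^{5/4})$, its density with respect to the fair law is $1+o(1)$ outside an event that is negligible for both laws. Each estimate above concerns a period of this length, conditionally on the state at its start. So the same recursion holds under the tilted law, and $\gamma$ changes by $o(1)$.
\end{proof}

By convergence of Laplace transforms, it follows that given $S$, the changes of height of the random paths, divided by $\sqrt\ell$, are asymptotically independent centered Gaussians of variance $2$. In Model 2 the proposition also applies to negative gaps, with $|H|$ in place of $H$, by symmetry.

\section{Proof of the main result}\label{sec:proof}

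\subsection{The optimal profile}

Let $(\Theta,\mu_1)=(1,1/4)$ in Model 1 and $(\Theta,\mu_1)=(1/2,1/8)$ in Model 2. Define $g_0$ by
\begin{equation}\label{eq:g0}
\Theta=\bigl(\sqrt{\mu_1}+\tfrac12\bigr)\,I\,\alpha^{-1/2}g_0^{7/4}.
\end{equation}
Let $g$ be the function that increases strictly from $g(0)=0$ to $g_0$, then decreases strictly to $0$, and satisfies
\begin{equation}\label{eq:ode}
\mu\,\dot g^2=\alpha\,(g^{-3/2}-g_0^{-3/2}),
\end{equation}
where $\mu=\mu_1$ while $g$ increases and $\mu=1/4$ while it decreases. By~\eqref{eq:g0}, its domain is $[0,\Theta]$. Near either endpoint, $g$ is of the order of the distance to that endpoint raised to the power $4/7$.

The function $\psi=2\mu\dot g$ is continuously differentiable on $(0,\Theta)$, with $\dot\psi=-\frac32\alpha g^{-5/2}$. Integrating $\psi\dot g$ by parts gives $2\int\mu\dot g^2=\frac32\int\alpha g^{-3/2}$. Together with~\eqref{eq:ode}, this shows that
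\begin{equation}\label{eq:kappa}
\kappa:=\int_0^\Theta\bigl(\mu\dot g^2+\alpha g^{-3/2}\bigr)\,dt=7\alpha\Theta g_0^{-3/2}.
\end{equation}
By~\eqref{eq:g0}, $\kappa=\kappa_{231}$ in Model 1 and $\kappa=\kappa_{213}$ in Model 2. The minimum of $\alpha y^{-3/2}-\dot\psi y$ over $y>0$ is attained at $y=g$, so we also have
\begin{equation}\label{eq:dual}
\kappa=\int_0^\Theta\Bigl(\min_{y>0}\bigl(\alpha y^{-3/2}-\dot\psi y\bigr)-\Lambda(\psi)\Bigr)dt,
\end{equation}
where $\Lambda(v)=v^2$ in Model 1 and $\Lambda(v)=v^2+\max(v,0)^2$ in Model 2. Indeed, $\Lambda(\psi)=\mu\dot g^2$.

In the rest of this section, $c_n$ stands for $c_n(231)$ in Model 1 and for $c_n(213)$ in Model 2.

\subsection{The upper bound}

\begin{lemma}\label{lem:small}
From states with gap $o(n^{4/7})$, the probability of surviving for a time $\ell\sim n^{6/7}$ tends to $0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:segment} there is a constant $H_0$ such that, from a gap $H$ with $|H|\ge H_0$, the process fails to survive the next $\lceil|H|^{3/2}\rceil$ units of time with probability at least $c$. From a smaller gap, it reaches gap $H_0$ in bounded time with probability at least $c$. With probability $1-o(1)$ the gap remains $o(n^{4/7})$ for the whole period, and then the number of successive trials that fit in the period tends to infinity.
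\end{proof}

\begin{prop}\label{prop:upper}
We have $c_n\le4^n\exp(-(\kappa+o(1))n^{1/7})$.
\end{prop}

\begin{proof}
In Model 2, fix $m$ and start after the prefix $\up^m$. We may assume that $m\le n^{2/3}$, since larger values contribute at most $4^ne^{-cn^{1/3}}$. In Model 1, start at time $1$. Append an up step to both Dyck paths in Lemma~\ref{lem:paths}. Each pair counted there then has probability at least $4^{-n-1}$. It lasts for a time $(\Theta+o(1))n$, it has gap $0$ at both ends, and it survives until just before the end.

Cut this period into $M=\lfloor\Theta n^{1/7}\rfloor$ segments of nearly equal length, at times $s_0<\dots<s_M$, and write $\Delta_j$ for the change over $[s_j,s_{j+1}]$. For a small $\delta>0$, let $\phi(t)=\psi(\delta+(1-2\delta/\Theta)t)$. This is a $C^1$ function on $[0,\Theta]$ with $\dot\phi<0$ and $\phi(0)>0$. Put $\phi_j=\phi(j\Theta/M)$ and $Z_i=\min(h_i,h'_i)$. For the pairs being counted, summation by parts gives
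$$\sum_{j=0}^{M-1}\phi_j\,\Delta_j|H|=\sum_{j=1}^{M-1}(\phi_{j-1}-\phi_j)\,|H_{s_j}|,\qquad
\sum_{j=0}^{M-1}\min(\phi_j,0)\,\Delta_jZ\ge-C.$$
The inequality holds because $Z\ge0$, $Z_{s_M}=1$, and $\min(\phi_j,0)$ is nonincreasing and starts at $0$. Hence these pairs satisfy $\prod_jV_j\ge1/2$ for large $n$, where
$$V_j=\exp\Bigl(n^{-3/7}\bigl(\phi_j\,\Delta_j|H|+\min(\phi_j,0)\,\Delta_jZ-(\phi_{j-1}-\phi_j)|H_{s_j}|\bigr)\Bigr)$$
and $\phi_{-1}=\phi_0$. By the Markov property, their total probability is at most $2\prod_jv_j$, where $v_j$ is the supremum over states at time $s_j$ of the expectation of $V_j$ on the event of surviving the segment. For the first and last segments we drop this event and use $v_j=O(1)$.

For the other segments, consider any sequence of indices and states along which $j\Theta/M\to t$ and $n^{-4/7}|H_{s_j}|\to y\in[0,\infty]$. The changes of height over a segment, multiplied by $n^{-3/7}$, have bounded exponential moments. So the expectation tends to $0$ if $y=\infty$. It also tends to $0$ if $y=0$, by Lemma~\ref{lem:small} and the Cauchy--Schwarz inequality. If $0<y<\infty$, the gap keeps its sign outside a negligible event. The change of height of the upper path then has coefficient $\phi_j$ in $V_j$, and that of the lower path has coefficient $-\max(\phi_j,0)$. Proposition~\ref{prop:segment} with $B=y^{-3/2}$ bounds the upper limit of the expectation by
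$$\exp\bigl(\Lambda(\phi(t))-\alpha y^{-3/2}+\dot\phi(t)\,y\bigr).$$
By compactness, we conclude that
$$\limsup_{n\to\infty}\ n^{-1/7}\sum_j\log v_j\le-\int_0^\Theta\Bigl(\min_{y>0}\bigl(\alpha y^{-3/2}-\dot\phi y\bigr)-\Lambda(\phi)\Bigr)dt,$$
uniformly in $m$. The minimum is a constant multiple of $|\dot\phi|^{3/5}$, and both $|\dot\psi|^{3/5}$ and $\psi^2$ are integrable. So the integral tends to~\eqref{eq:dual} as $\delta\to0$. Summing over $m$ costs only a factor $n+1$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:finish}
Consider a state at time $i$ with positive gap and no complete cycle, in which neither path has gone below height $0$. For every $N\ge i+h_i$, the paths can be extended to Dyck paths with $2N$ steps such that $G(P,P')$ is connected. In Model 1, the extension of $P'$ is $(\up\dn)^N$.
\end{lemma}

\begin{proof}
Extend $P'$ by descending to height $0$ and then repeating $\up\dn$. This creates no cycle, since the gap is positive, and it makes $\tau'(x)=x$ for $x>i$. As we extend $P$, suppose that it has $x$ up steps and $u$ down steps. The labels~\eqref{eq:label} in its stack are then $u+1,\dots,x$ in some order.

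Assume that $x-u\ge2$. If the top label is not $u+1$, append $\dn$. If it is, append $\up\dn$, which changes the top label to $x+1>u+2$, and then append $\dn$. No cycle closes, and we reach height $1$ using fewer than $h_i$ up steps. Now repeat $\up\dn$, which closes no cycle, until there are $N$ up steps. A final $\dn$ closes the only cycle.
\end{proof}

\begin{prop}\label{prop:lower}
We have $c_n\ge4^n\exp(-(\kappa+o(1))n^{1/7})$.
\end{prop}

\begin{proof}
Fix a small $\eps>0$ and a large $B$, and let $\eta=n^{-9/10}$. We steer $P$ and $P'$ along profiles $F_1$ and $F_2$ with $F_1-F_2=g$. In Model 1, let $F_2=0$ and $m=0$. In Model 2, let $F_2=\frac12(g_0-g)+\eps g$ while $g$ increases, and $F_2=\eps g$ afterwards, and choose $m=n^{4/7}F_2(\eta)+O(1)$ with the parity of $n$. In both models,
$$\tfrac14(\dot F_1^2+\dot F_2^2)=(1+O(\eps))\,\mu\dot g^2.$$
Put $n'=n-m$. After the prefix $\up^m$, each path must take $\Theta n'$ up steps.

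First let $P$ take $\lfloor n^{4/7}g(\eta)\rfloor=O(n^{0.06})$ up steps, while the steps of $P'$ alternate. No cycle is then complete. Reset the clock to $\eta n'$. For $\eta n'\le i\le(\Theta-\eta)n'$, the target heights at time $i$ are $n^{4/7}F_1(i/n')$ and $n^{4/7}F_2(i/n')$. Cut this period into segments, giving the one that starts at $i$ the length $\ell=\lfloor B\bar H^{3/2}\rfloor$, where $\bar H=n^{4/7}g(i/n')$, and discard a final incomplete segment.

Uniformly over the segments, $\bar H\to\infty$. By~\eqref{eq:ode}, the targets have slope $O(\bar H^{-3/4})$. So over one segment they change by $w_1\sqrt\ell$ and $w_2\sqrt\ell$, where $w_1,w_2=O(\sqrt B)$, and these changes are $o(\bar H)$. In particular, the number of segments is $(1+o(1))B^{-1}n^{1/7}\int g^{-3/2}$. By the Cauchy--Schwarz inequality, the sum of $(w_1^2+w_2^2)/4$ over all segments is at most $(1+O(\eps)+o(1))\,n^{1/7}\int\mu\dot g^2$.

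In each segment we require that the process survive, that both paths stay nonnegative, and that both end within $\sqrt\ell$ of their targets. Suppose that this holds for the earlier segments. The second requirement fails with probability $o(1)$, since each random path starts at height at least $\eps\bar H/2$, which is much larger than $\sqrt\ell$. By Proposition~\ref{prop:segment} and the remark after it, the conditional probability of success is at least
$$\exp\bigl(-\alpha B-\tfrac14(w_1^2+w_2^2)-C\sqrt B\bigr)$$
for large $n$. By~\eqref{eq:kappa}, all segments succeed with probability at least
$$\exp\bigl(-(\kappa+O(\eps)+O(B^{-1/2})+o(1))\,n^{1/7}\bigr).$$

At that point the heights are $O(n^{0.06})$, and the number of remaining up steps is of order $n^{1/10}$. Lemma~\ref{lem:finish} gives an extension for which $G(P,P')$ is connected, and this extension has probability $\exp(-O(n^{1/10}))$. Each resulting pair is counted in Lemma~\ref{lem:paths} and has probability $4^{-n}$. We conclude by letting $\eps\to0$ and $B\to\infty$.
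\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.

\section{Consequences}\label{sec:cons}

The Dyck path of a uniformly random $231$-avoiding permutation has height of order $\sqrt n$, and its scaling limit is a Brownian excursion. For cycles the height is larger and the limit is deterministic. In this section, $g$ is the profile of Model 1.

\begin{corollary}\label{cor:shape}
Let $\sigma$ be a uniformly random $231$-avoiding cyclic permutation of $[n]$, and let $h_i$ be the heights of its Dyck path. Then
$$\max_{1\le i\le n}\bigl|n^{-4/7}h_i-g(i/n)\bigr|\to0$$
in probability. In particular, with probability tending to $1$, the longest decreasing subsequence of $\sigma$ has length $(1+o(1))(\sqrt{\alpha_1}\,n/I)^{4/7}$, and $\sigma$ has $(1+o(1))\,n^{11/7}\int_0^1g$ inversions.
\end{corollary}

\begin{proof}
Fix $t\in(0,1)$ and $b\in\mathbb R$, and let $J=\lfloor tM\rfloor$ in the proof of Proposition~\ref{prop:upper}. Repeat that proof with $V_j$ multiplied by $\exp(bn^{-3/7}\Delta_jH)$ for $j<J$. This weights each cycle by $\exp(bn^{-3/7}H_{s_J})$, and it replaces $\Lambda(\psi)$ by $\Lambda(\psi+b)$ on $[0,t]$. Since $2\psi=\dot g$, dividing by the bound of Proposition~\ref{prop:lower} gives, for the random cycle $\sigma$,
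$$\EE\exp(bn^{-3/7}H_{s_J})\le\exp\bigl((b\,g(t)+b^2t+o(1))\,n^{1/7}\bigr).$$
By Markov's inequality, with small $b$ of either sign, $n^{-4/7}H_{s_J}\to g(t)$ in probability.

The probability that the height of a fair path changes by more than $\eps n^{4/7}$ within some period of length at most $\delta n$ is at most $n^2\exp(-c\,\eps^2n^{1/7}/\delta)$. For small $\delta$ this is $o(4^{-n}c_n(231))$, so the convergence is uniform.

Finally, $i<j$ is an inversion of $\sigma$ exactly when $i$ is in the stack as $j$ is pushed. So the longest decreasing subsequence has length $\max_ih_i$, and the number of inversions is $\sum_i(h_i-1)$.
\end{proof}

If only fixed points are forbidden, there are no clusters and the constant is explicit.

\begin{corollary}\label{cor:der}
The number of $231$-avoiding derangements of $[n]$ is
$$4^n\exp\bigl(-(\kappa_0+o(1))\,n^{1/7}\bigr),\qquad \kappa_0=7\Bigl(\frac{I^6}{16\pi^2}\Bigr)^{1/7}=4.01\dots$$
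\end{corollary}

\begin{proof}
We use Model 1, but now only those cycles that correspond to fixed points prevent survival. Given the state at time $i$, we have $\tau(i)=i$ with probability $f_1(h_i)$. The next fixed point is pushed after $i$ has been removed, so it is at least $i+h_i$. Hence, outside a negligible event, an interval of length $Q$ contains at most one fixed point, and Proposition~\ref{prop:rate} holds with $\alpha=1/(2\sqrt\pi)$. The other estimates used in Proposition~\ref{prop:segment} are upper bounds on the closing of cycles, so they remain valid. Section~\ref{sec:proof} now applies with this value of $\alpha$, since the extension in Lemma~\ref{lem:finish} creates no fixed point.
\end{proof}

By~\eqref{eq:alow}, $\kappa_{231}\ge(4/\pi)^{4/7}\kappa_0>4.6$. Thus, even among $231$-avoiding derangements, the proportion of cycles is at most $\exp(-cn^{1/7})$ for large $n$.

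\begin{thebibliography}{99}

\bibitem{Al} D. Aldous, {\it Probability Approximations via the Poisson Clumping Heuristic}, Springer, 1989.

\bibitem{AE} K. Archer and S. Elizalde, Cyclic permutations realized by signed shifts, {\it J. Comb.} 5 (2014), 1--30.

\bibitem{AGL} K. Archer, C. Graves and R. P. Laudone, Binary operations on pattern-avoiding cycles, arXiv:2505.04456.

\bibitem{BC} M. B\'ona and M. Cory, Cyclic permutations avoiding pairs of patterns of length three, arXiv:1805.05196.

\bibitem{E04} S. Elizalde, Multiple pattern avoidance with respect to fixed points and excedances, {\it Electron. J. Combin.} 11 (2004), R51.

\bibitem{E11} S. Elizalde, Descent sets of cyclic permutations, {\it Adv. in Appl. Math.} 47 (2011), 688--709.

\bibitem{E17} S. Elizalde, Continued fractions for permutation statistics, arXiv:1703.08742.

\bibitem{ET} S. Elizalde and J. M. Troyka, Exact and asymptotic enumeration of cyclic permutations according to descent set, arXiv:1710.05103.

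\bibitem{GR} I. M. Gessel and C. Reutenauer, Counting permutations with given cycle structure and descent set, {\it J. Combin. Theory Ser. A} 64 (1993), 189--215.

\bibitem{HRS} C. Hoffman, D. Rizzolo and E. Slivken, Pattern-avoiding permutations and Brownian excursion, Part II: fixed points, {\it Probab. Theory Related Fields} 169 (2017), 377--424.

\bibitem{Hu} B. Huang, An upper bound on the number of $(132,213)$-avoiding cyclic permutations, {\it Discrete Math.} 342 (2019), 1762--1771.

\bibitem{Ig} D. L. Iglehart, Functional central limit theorems for random walks conditioned to stay positive, {\it Ann. Probab.} 2 (1974), 608--619.

\bibitem{Kn} D. E. Knuth, {\it The Art of Computer Programming}, Vol. 1, Addison-Wesley, 1968.

\bibitem{La} R. Laudone, A lower bound on the growth rate of $(132,213)$-avoiding cyclic permutations, arXiv:2607.21466.

\bibitem{MP} S. Miner and I. Pak, The shape of random pattern-avoiding permutations, {\it Adv. in Appl. Math.} 55 (2014), 86--130.

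\bibitem{RSZ} A. Robertson, D. Saracino and D. Zeilberger, Refined restricted permutations, {\it Ann. Comb.} 6 (2002), 427--444.

\end{thebibliography}

\end{document}
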